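\documentclass[letterpaper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
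\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strong non-genericity of IVHS]{Strong non-genericity of infinitesimal variations of Hodge structure of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the infinitesimal variation of Hodge structure of a quasi-smooth complete intersection of dimension at least two and of high degrees, in any projective $V$-manifold, lies on a component of the variety of integral elements whose very general point is not tangent to any variation of geometric origin. In projective space no condition on the degrees is needed: the conclusion holds exactly when the period domain is non-classical. For hypersurfaces of high degree in a class of varieties that includes the smooth toric ones, we compute the codimension of the geometric locus up to a bounded error.
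\end{abstract}

\maketitle

\section{Introduction}

The tangent spaces of a variation of Hodge structure are integral elements of Griffiths' differential system. At a given point of the period domain, the integral elements of dimension $\mu$ form a projective variety $V_\mu$ (see \cite{CGG}). The infinitesimal Schottky problem asks which points of $V_\mu$ come from families of algebraic varieties.

Allaud \cite{Al} proved that the points given by projective hypersurfaces of dimension $k\geq 3$ and degree at least $k+3$ lie in a proper closed subset of $V_\mu$. Allaud and Fernandez \cite{AF} extended this, still in dimension at least three, to generic hypersurfaces of high degree in smooth toric varieties and in certain weighted projective spaces, and to projective complete intersections of high canonical degree. They proposed non-genericity in high degree as a general principle. Both papers deduce that a symmetrizer is non-zero from conditions that are open in $V_\mu$. The closed subset they obtain therefore contains a whole neighborhood of the given point, and the geometric elements could still be dense there.

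We prove the principle for complete intersections in arbitrary ambient spaces, and in a stronger form. Call an integral element \emph{strongly non-generic} if it lies on an irreducible component of $V_\mu$ whose very general point comes from no algebraic family at all. This property holds for every quasi-smooth complete intersection of dimension at least two and of high degrees in any projective $V$-manifold, and also for zero loci of sections of vector bundles (Theorem~\ref{th:general}). The proof bounds the codimension of the locus of the family from below, and for hypersurfaces in many ambient spaces the bound is optimal up to a constant (Theorem~\ref{th:codim}). In projective space we decide the question for every multidegree and every dimension (Theorem~\ref{th:ci}).

The non-geometric elements are obtained by deforming the tangent bundle. Such deformations, and the associated rings, are familiar from $(0,2)$ models in physics \cite{Wi,Sh}. To count their moduli we use the descriptions of Jacobian rings due to Green \cite{Gr}, Flenner \cite{Fl}, Terasoma \cite{Te} and Konno \cite{Ko}, and arguments in the spirit of Donagi's symmetrizer lemma \cite{Do}. Our bounds on centralizers are variants of the maximality theorems of Carlson and Donagi \cite{CD,Ca}.

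Section~\ref{sec:criterion} gives a numerical criterion for strong non-genericity and states the results. Section~\ref{sec:general} verifies the criterion in high degree. Section~\ref{sec:codim} bounds the tangent space of $V_\mu$ from above, and Section~\ref{sec:ci} treats projective space.

\section{Geometric integral elements, markings and the non-genericity criterion}\label{sec:criterion}

Let $(H,Q)$ be a polarized Hodge structure of weight $k$. Put $H_p:=H^{k-p,p}$ and $\langle h,h'\rangle:=(-1)^pQ(h,h')$ for $h\in H_p$. This form is symmetric, and $V:=\mathfrak g^{-1,1}$ is the space of self-adjoint endomorphisms of degree one. The variety $V_\mu\subset G(\mu,V)$ consists of the abelian subspaces. The group $G^0$ of complex graded isometries of $H$ acts on $V_\mu$, and its orbits are the isomorphism classes.

\begin{definition}
An element $E\in V_\mu$ is \emph{geometric} if it is isomorphic, up to a shift of the grading, to a subspace of the image of the differential of the period map of a polarized subvariation of $R^j\pi_*\Q$, for some smooth projective morphism $\pi$ over a smooth variety. It is \emph{strongly non-generic} if it lies on an irreducible component of $V_\mu$ whose geometric points are contained in a countable union of proper closed subsets of that component.
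\end{definition}

\begin{remark}\label{rem:closed}
The strongly non-generic elements form a closed $G^0$-stable set. A constructible set of elements that are both geometric and strongly non-generic is nowhere dense in $V_\mu$. In particular it is non-generic in the sense of \cite{AF}.
\end{remark}

\begin{lemma}\label{le:countable}
Suppose $V\neq0$. There are countably many closed $G^0$-stable sets $Z_i\subset V_{\mu_i}$, with $\dim Z_i<\mu_i+\dim G^0$, such that every geometric element is a subspace of a member of some $Z_i$.
\end{lemma}

\begin{proof}
Over a dense open subset of its base, $\pi$ is pulled back from a Hilbert scheme. The projector onto the subvariation and the polarization are Hodge tensors, and by \cite{CDK} the locus of Hodge tensors is a countable union of algebraic varieties. Stratifying these, we get countably many polarized variations over smooth irreducible varieties, with algebraic Hodge bundles, from which all others are generically pulled back.

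Let $\mu_i$ be the generic rank of the $i$-th period map. Let $Z_i$ be the closure of the constructible set of elements isomorphic to the image of its differential at a point of rank $\mu_i$. Locally, this image depends only on the point of the $\mu_i$-dimensional period image. Moreover the torus acting on $H_p$ by $z^{2p-k}$ fixes every integral element. This gives the bound on $\dim Z_i$. Being a subspace of a member of $Z_i$ is a closed condition, so the points that we discarded are covered by continuity.
\end{proof}

To estimate dimensions we rigidify the integral elements. Fix a vector space $W$ acting by commuting operators of degree one on a graded space $M=M_0\oplus\dots\oplus M_k$.

\begin{definition}
A \emph{marking} of $E\in V_\mu$ consists of a linear map $\ma:W\to E$ and a graded map $\mb:M\to H$ such that $\mb(wm)=\ma(w)\mb(m)$, and $\mb(M_p)=H_p$ for $2p\geq k$. Its \emph{form} is the pull-back of $\langle\,,\rangle$ to $M$. We usually omit $\ma$ and $\mb$ from formulas. Let $E^+$ be the centralizer of $\ma(W)$ in $V$. Let $\cD$ be the space of pairs of linear maps $\delta:W\to E^+$ and $\gamma:M\to H$, with $\gamma$ graded, such that
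\begin{equation}\label{eq:leibniz}
\gamma(wm)\ =\ w\gamma(m)+\delta(w)m .
\end{equation}
\end{definition}

\begin{theorem}\label{th:criterion}
Let $(E_s)_{s\in U}$ be an algebraic family of marked elements of $V_\mu$, with $U$ irreducible. Let $\nu$ be the dimension of the set of their forms, and let $E^+$ and $\cD$ refer to a general $s$. Then the union of the orbits $G^0E_s$ has dimension at least $\dim G^0+\nu-\dim\cD$. If
\begin{equation}\label{eq:criterion}
\nu\ \geq\ \dim E^++\dim\cD ,
\end{equation}
then every $E_s$ is strongly non-generic.
\end{theorem}

\begin{proof}
Let $Z\subset V_{\mu'}$ be closed and $G^0$-stable, and suppose that each $E_s$ is contained in some $T\in Z$. As $T$ is abelian, $T\subset E_s^+$. Consider the constructible set of triples $g\cdot(T,\ma_s,\mb_s)$ with $g\in G^0$, $s$ general and $E_s\subset T\in Z$. The group $G^0$ acts freely on markings and preserves their forms, so this set has dimension at least $\dim G^0+\nu$. Its fiber over $T$ lies in the scheme of markings of $T$, whose tangent spaces at the points in question embed in $\cD$. Hence
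\[
\dim Z\ \geq\ \dim G^0+\nu-\dim\cD .
\]
Taking for $Z$ the closure of the union of the orbits gives the first assertion.

If \eqref{eq:criterion} holds, then $\dim Z\geq\dim G^0+\mu'$, so $Z$ is none of the $Z_i$. Thus, in any component of $V_\mu$ that contains the family, the subspaces of members of $Z_i$ form a proper closed subset.
\end{proof}

When $H$ varies with $s$, we apply the theorem on a component of the bundle of frames. Since $\mb$ can be rescaled, we may always assume that the set of forms is a cone.

Our families come from the following construction. Let $X\subset Y$ be smooth of dimension $k$, with normal bundle $N$ and canonical bundle $K$, and put $T:=T_Y|_X$. Let $\sigma:T\to N$ be \emph{any} surjection, with kernel $\cT$. Then $\det\cT=K^{-1}$, and there are exact sequences
\begin{equation}\label{eq:resolution}
0\to\wedge^p\cT\to\wedge^pT\to\wedge^{p-1}T\otimes N\to\dots\to S^pN\to0 .
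\end{equation}
The powers of the extension class define maps
\[
\mb:H^0(X,\cF\otimes S^pN)\to H^p(X,\cF\otimes\wedge^p\cT).
\]
They are compatible with products, and agree up to non-zero constants with the iterated connecting maps of \eqref{eq:resolution}. Serre duality gives a symmetric perfect pairing on $\bigoplus_pH^p(K\otimes\wedge^p\cT)$, and $H^1(\cT)$ acts on this space by commuting self-adjoint operators. When $\sigma$ is the natural projection, this is the infinitesimal variation on $H^k(X)$, up to rescaling the graded pieces.

We can now state the results. Let $P$ be a projective $V$-manifold of dimension $n$ with a very ample line bundle $\cO(1)$. Fix vector bundles $\cN_1,\dots,\cN_l$ on $P$ of total rank $c$, with $1\le c\leq n-2$, and put
\[
\cN\ :=\ \cN_1(t_1)\oplus\dots\oplus\cN_l(t_l).
\]
Complete intersections are the case of line bundles. For a quasi-smooth zero locus $X$ of a section of $\cN$, let $H$ be the vanishing cohomology. Let $E_X\subset V$ be the image of either $H^1(X,T_X)$ or $H^0(P,\cN)$, and let $\mu:=\dim E_X$. Let $\mathfrak G$ be the closure of the union of the orbits $G^0E_X$ for generic $X$. We write $O(1)$ for a quantity bounded in terms of $P$, $\cO(1)$ and the $\cN_a$ only.

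\begin{theorem}\label{th:general}
There is $t_0$ such that, if all $t_a\geq t_0$, then $E_X$ is strongly non-generic for every quasi-smooth $X$. For generic $X$,
\[
\dim_{E_X}V_\mu-\dim\mathfrak G\ \geq\ h^0(X,\Omega^1_X\otimes N)-O(1).
\]
\end{theorem}

\begin{theorem}\label{th:codim}
Suppose in addition that $P$ is smooth with $H^{n-1}(P,\Omega^1_P)=0$, that $c=1$, and that $E_X$ is the image of $H^1(X,T_X)$. Then for generic $X$,
\[
\dim_{E_X}V_\mu-\dim\mathfrak G\ =\ h^0(X,\Omega^1_X\otimes N)+O(1).
\]
\end{theorem}

\begin{theorem}\label{th:ci}
Let $X\subset\CP^n$ be a smooth complete intersection of dimension $k\geq2$ and multidegree $d_1\geq\dots\geq d_c\geq2$. Its infinitesimal variation on primitive cohomology is strongly non-generic, except for the following multidegrees:
\begin{itemize}
\item $(2)$ and $(2,2)$;
\item $(3)$ with $k\leq5$;
\item $(4)$ and $(3,2)$ with $k\leq3$;
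\item $(2,2,2)$ with $k$ odd or $k=2$.
\end{itemize}
In these cases every integral element is geometric.
\end{theorem}

\begin{remark}
The exceptions are the cases where the period domain is classical. Curves must be excluded for the same reason. We do not make $t_0$ effective, we do not treat non-Cartier degrees, and we do not claim that \emph{every} component through $E_X$ has a non-geometric very general point.
\end{remark}

\section{Complete intersections in $V$-manifolds}\label{sec:general}

Let $Y$ be the smooth orbifold defined by the local charts $\C^n/G$ of $P$, with $G$ containing no reflections. We work with sheaves on $Y$, for which Serre vanishing, Serre duality and Hodge theory hold as usual (see \cite{St} for the last). If $P$ is smooth, then $Y=P$. Quasi-smoothness means that the section $f$ defining $X$ is transverse to zero on $Y$. In a chart $f$ is $G$-invariant, so $X$ is transverse to all fixed loci. Hence $X$ meets the singular locus of $P$ in codimension at least two.

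Put $k:=n-c$, $\cK:=K_Y\otimes\det\cN$ and $\Gamma(\cF):=H^0(Y,\cF)$. We take
\[
W:=\Gamma(\cN),\qquad M_p:=\Gamma(\cK\otimes S^p\cN),\qquad \sigma:=df+\eta|_X,
\]
where $\eta\in\Gamma(\Omega^1_Y\otimes\cN)$ is such that $\sigma$ is onto. We also set
\[
D_p(\cG)\ :=\ \Gamma(\cK^2\otimes S^p\cN\otimes\cG^*).
\]
A sheaf is \emph{fixed} if it does not depend on the $t_a$. All statements below are for large $t_a$, and involve finitely many fixed sheaves. The letters $x,x',x_i$ denote sections of $\cO(1)$.

The Koszul resolution of $\cO_X$ and Serre's theorems give the following facts for a fixed vector bundle $\cF$.
\begin{enumerate}
\item[(K1)] For $i<k$, the groups $H^i$ of $\cF$ and of $\cF\otimes\cN^*$ are the same on $X$ and on $Y$.
\item[(K2)] Let $\cF'$ be a summand of $\cF\otimes\cK\otimes\cN^{\otimes p}$ with $p\geq1$, or of $\cF\otimes\cK^2\otimes\cN^{\otimes p}$ with $p\geq0$. Then $\cF'|_X$ is acyclic and $H^0(X,\cF')=\Gamma(\cF')/f\,\Gamma(\cF'\otimes\cN^*)$.
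\item[(K3)] The cokernel of $\Gamma(\cF\otimes\cN)\to H^0(X,\cF\otimes N)$ and the space $H^1(X,\End N)$ have dimension $O(1)$.
\end{enumerate}
For (K3), note that only groups $H^i(Y,\cdot)$ with $0<i<n$ contribute, and these are bounded on all twists of a fixed bundle.

Call a bilinear form $\beta$ \emph{balanced} if $\beta(xu,x'v)=\beta(x'u,xv)$ for all $x,x',u,v$. The ideal of the diagonal is generated by the sections $x\boxtimes x'-x'\boxtimes x$, so Serre vanishing on $P\times P$ gives:
\begin{enumerate}
\item[(M)] If $\cF$ is a fixed bundle on $P$, $\cF'$ is a fixed bundle on $Y$, and $i,j\gg0$, then $\Gamma(\cF(i))\otimes\Gamma(\cF'(j))\to\Gamma(\cF\otimes\cF'(i+j))$ is onto, and every balanced form factors through it.
\end{enumerate}
In a space $\Gamma(\cF'\otimes S^p\cN)$ covered by (K2), with $p\ge1$, let $J$ be the subspace of sections whose restriction to $X$ lies in $\sigma\,\Gamma(\cF'\otimes T_Y\otimes S^{p-1}\cN)$. It is killed by $\mb$. By (K2) and (M), the multiplication maps below carry $\Gamma(\cF(i))\otimes J$ onto $J$.

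Let $\cG$ be a fixed bundle, possibly tensored with $\cN^*$. After tensoring with $K^2\otimes\cG^*$, the sequence \eqref{eq:resolution} is an acyclic resolution. Serre duality then gives
\begin{equation}\label{eq:duality}
\begin{gathered}
(D_k(\cG)/J)^*=H^0(X,\cG),\qquad (D_{k-1}(\cG)/J)^*=H^1(X,\cT\otimes\cG),\\
H^0(X,\cT\otimes\cG)=0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{le:family}
For $s=(f,\eta)$, the space $H_s:=\mb(M)$ is stable under $H^1(\cT)$, and for $\eta=0$ it is the vanishing cohomology. On a Zariski neighborhood of the locus $\eta=0$, its graded pieces have constant dimension and its pairing is perfect. The dimensions of $H^1(\cT)$ and of the image of $W$ in it do not depend on $\eta$.
\end{lemma}

\begin{proof}
For $p\geq1$, \eqref{eq:resolution} and (K2) give an exact sequence
\[
M_p\to H^p(K\otimes\wedge^p\cT)\to H^p(K\otimes\wedge^pT)\to0,
\]
whose last term is $H^{k-p}(Y,\Omega^p_Y)^*$ by (K1). For $p=0$ the Koszul resolution gives the same sequence with last term $H^k(Y,\cO_Y)^*$. So $H_s$ is the orthogonal of the image of $H^k(Y)$. Stability follows from the sequence when $p\geq1$. For $p=0$ it follows from $H^1(X,T)=H^1(Y,T_Y)$ and $H^1(Y,\cK\otimes T_Y)=0$.

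Suitably normalized, the top Chern class of $\cN$ tends to $c_1(\cO(1))^c$. By the hard Lefschetz theorem the pairing on $H_s$ is therefore perfect for $\eta=0$. The sequence shows that $\dim\mb(M_p)$ is upper semicontinuous in $s$. It bounds the rank of the form on $M_p\times M_{k-p}$, which is lower semicontinuous. Hence the two are equal and constant near $\eta=0$.

Finally, consider the exact sequence
\[
0\to\Gamma(T_Y)\to H^0(N)\to H^1(\cT)\to H^1(Y,T_Y)\to H^1(N).
\]
The contribution of $\eta$ to the last map factors through $H^1(Y,\cN)=0$. Its contribution to the first map factors through $W$. The last assertion follows.
\end{proof}

From now on $s$ lies in this neighborhood. Since $\cK$ need not come from $P$, we choose a fixed twist $\cA$ of $K_Y$ and sections $u_1,\dots,u_r$ generating its direct image on $P$. If $P$ is smooth we take instead $\cA=\cO$ and the single section $1$. In either case $\cK\otimes\cA^{-1}$ comes from $P$, and $M_0=\sum_iu_i\Gamma(\cK\otimes\cA^{-1})$. A tuple $(\phi_i)$ is \emph{compatible} if $u_j\phi_i=u_i\phi_j$ for all $i,j$.

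\begin{lemma}\label{le:hartogs}
For $\cG$ as in \eqref{eq:duality}, the map $(u_i):H^1(\cT\otimes\cG)\to H^1(\cT\otimes\cG\otimes\cA)^r$ is injective. The compatible tuples in the target form a space of dimension at most $h^0(N\otimes\cG)+O(1)$.
\end{lemma}

\begin{proof}
The $u_i$ have no common zero in codimension one on $X$. By Hartogs' theorem, $0\to\cO_X\to\cA^{\oplus r}\to(\cA^2)^{\oplus r^2}$ is exact, the last map being $(u_j\phi_i-u_i\phi_j)$. Injectivity follows, because $H^0(\cT\otimes\cG\otimes\cA^2)=0$.

By (K1) and $k\geq2$, the maps $H^0(N\otimes\cG\otimes\cA^j)\to H^1(\cT\otimes\cG\otimes\cA^j)$ have bounded kernel and cokernel for $j=1,2$. So, on a subspace of bounded codimension, a compatible tuple lifts to a compatible tuple of sections. Such a tuple comes from $H^0(N\otimes\cG)$.
\end{proof}

\begin{proposition}\label{prop:bounds}
The space $H^1(\cT)$ acts faithfully on $H_s$, and
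\[
\dim E^+\leq h^0(N)+O(1),\qquad\dim\cD\leq h^0(\End N)+O(1).
\]
If $P$ is smooth, then $E^+=H^1(\cT)$.
\end{proposition}

\begin{proof}
For $\xi\in E^+$ consider the form $(g,m)\mapsto\langle\xi(u_ig),m\rangle$ on $\Gamma(\cK\otimes\cA^{-1})\times M_{k-1}$. For $v\in\Gamma(\cN(-1))$ and $m'\in M_{k-2}$, the expression
\[
\langle\xi(u_ixg'),(x'v)m'\rangle\ =\ \langle\xi(u_ixx'g'v),m'\rangle
\]
is symmetric in $x,x'$, so the form is balanced. It vanishes for $m\in J$. By (M) and \eqref{eq:duality} it defines $\xi_i\in H^1(\cT\otimes\cA)$. The tuple $(\xi_i)$ is compatible, since $\langle\xi u_ig,wu_jg'\rangle=\langle\xi u_jg',wu_ig\rangle$ for $w\in S^{k-1}W$. It determines $\xi$, since $M_0$ generates $M$. If $\xi$ comes from $H^1(\cT)$, then $\xi_i=u_i\xi$. Lemma~\ref{le:hartogs} now gives all the assertions except the one on $\cD$.

Let $(\delta,\gamma)\in\cD$. Fix $i$, and put $\Phi(w,z):=\delta(w)_i(z)$ for $z\in D_{k-1}(\cA)$. By \eqref{eq:leibniz},
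\[
\gamma(ww'm)-ww'\gamma(m)\ =\ \bigl(w\delta(w')+w'\delta(w)\bigr)m .
\]
Hence $\Phi(w,w'z)+\Phi(w',wz)$ depends only on $z\in D_{k-2}(\cA)$ and on the product $ww'$. Define
\begin{equation}\label{eq:symbol}
\Psi_{x,x'}(v,z)\ :=\ \Phi(xv,x'z)-\Phi(x'v,xz).
\end{equation}
The identity $(xv)(x'v')=(x'v)(xv')$ shows that each $\Psi=\Psi_{x,x'}$ satisfies
\begin{equation}\label{eq:exchange}
\Psi(v,v'z)\ =\ \Psi(v',vz).
\end{equation}
In particular
\begin{equation}\label{eq:balanced}
\Psi(x_1v,x_2v'z)\ =\ \Psi(v',x_1x_2vz)\ =\ \Psi(x_2v,x_1v'z),
\end{equation}
so $\Psi$ is balanced. By (M) it factors through the sections of a twist of $\cN\otimes S^{k-1}\cN$, and by \eqref{eq:exchange} it kills those coming from $\wedge^2\cN\otimes S^{k-2}\cN$. Thus $\Psi$ is a functional on $D_k(\cA(2))/J$, that is, an element of $H^0(X,\cA(2))$. This space has bounded dimension.

On a subspace of $\cD$ of bounded codimension all the $\Psi$ therefore vanish, for all $i$. There $\Phi$ is balanced, and defines $\phi_i\in H^1(\cT\otimes N^*\otimes\cA)$. The tuple $(\phi_i)$ is compatible and determines $\delta$. By Lemma~\ref{le:hartogs}, the possible $\delta$ form a space of dimension at most $h^0(\End N)+O(1)$.

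If $\delta=0$, then $\gamma$ is $W$-linear. The argument used for $\xi$ shows that $\langle\gamma(u_ig),m\rangle$ defines an element of $(D_k(\cA)/J)^*=H^0(X,\cA)$. These elements determine $\gamma$, so such $\gamma$ form a space of bounded dimension.
\end{proof}

Let $E_s$ be $H^1(\cT)$ or the image of $W$, according to the choice of $E_X$. We now have two families of marked integral elements. In the first, $f$ is any given quasi-smooth section and only $\eta$ varies. In the second, $f$ also varies, in a dense open set on which $\dim E_X$ is constant.

\begin{proposition}\label{prop:nu}
For the first family $\nu\geq h^0(T^*\otimes N)-O(1)$. For the second, $\nu\geq h^0(T^*\otimes N)+h^0(N)-O(1)$, and for its subfamily $\eta=0$ we have $\nu\geq h^0(N)-O(1)$.
\end{proposition}

\begin{proof}
Suppose that $\sigma$ and $\sigma'$ have the same $f$ and the same form. The class $\mb(\sigma')\in H^1(\cT\otimes T^*)$, computed for $\sigma$, is the functional $z\mapsto\mb(\sigma'z)$ on $D_{k-1}(\Omega^1_Y)$. The subspace $J\subset M_k$ attached to $\sigma'$ lies in the radical of the common form. So this functional vanishes on $M_0\cdot\Gamma(\cK\otimes S^{k-1}\cN\otimes T_Y)$, which means that $u_i\mb(\sigma')=0$ for all $i$. By Lemma~\ref{le:hartogs}, $\mb(\sigma')=0$. Hence $\sigma'$ lies in $\sigma\circ H^0(\End T)$, a space of bounded dimension. With (K3) this proves the first bound.

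The form also determines the kernel of $W\to\End H_s$, which is that of $W\to H^1(\cT)$. This kernel contains $f$ and has codimension $h^0(N)-O(1)$. The other two bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
For the first family, the two propositions, the conormal sequence and (K3) give
\[
\nu-\dim\cD\ \geq\ h^0(\Omega^1_X\otimes N)-O(1)\ \geq\ k\,h^0(N(-2))-O(1).
\]
The last inequality holds because $\Omega^1_X(2)$ is generically generated by its sections.

Let $B$ be a graded module generated in degree zero over a polynomial ring in $q$ variables. Then $(j+1)\dim B_{j+1}\leq(j+q)\dim B_j$, as one sees by passing to a monomial module and summing the exponents of the standard monomials. Apply this to the image of $\bigoplus_{j\geq j_0}\Gamma(\cN_a(j))$ under restriction to $X$, with $j_0$ fixed and large. With (K3) we obtain $h^0(N(-2))\geq(1-o(1))h^0(N)$ as $\min t_a\to\infty$, uniformly in $X$. Also $h^0(N)\to\infty$. Since $k\geq2$ and $\dim E^+\leq h^0(N)+O(1)$, inequality \eqref{eq:criterion} holds.

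For the second family, Theorem~\ref{th:criterion} gives
\[
\dim_{E_X}V_\mu\ \geq\ \dim G^0+h^0(N)+h^0(\Omega^1_X\otimes N)-O(1).
\]
The zero loci depend on at most $h^0(N)$ parameters, so $\dim\mathfrak G\leq\dim G^0+h^0(N)$.
\end{proof}

Every power of an ample line bundle is a twist of one of finitely many of its powers by a power of a very ample one. We can thus remove from the theorems of \cite{AF} the smoothness of the toric variety, the conditions on the weights and the genericity of the hypersurface.

\begin{corollary}
Let $P$ be a simplicial projective toric variety of dimension $n\geq3$, for instance any weighted projective space of that dimension, and let $\beta$ be an ample Cartier class. For $t\gg0$, the infinitesimal variation of every quasi-smooth hypersurface of degree $t\beta$ is strongly non-generic.
\end{corollary}

\section{The codimension for hypersurfaces}\label{sec:codim}

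We now assume the hypotheses of Theorem~\ref{th:codim}. Write $L:=\cN$, take $\eta=0$, and put $E:=E_X$. Thus $n=k+1$ and $E^+=E$.

Let $\Sigma$ be the bundle of differential operators of order at most one on $L$. It is an extension of $T_Y$ by $\cO_Y$, so it behaves like a fixed bundle in vanishing statements. Evaluation on $f$ is a surjection $\Sigma\otimes L^{-1}\to\cO_Y$, whose Koszul complex is locally split exact \cite{Gr}. Let $R_i(\cF)$ be the $i$-th homology of $\Gamma(\cF\otimes\wedge^\bullet\Sigma\otimes L^{-\bullet})$, so that $R_0$ is the quotient by $J$. For a fixed coherent sheaf $\cG$ and $i=0,1$, Serre vanishing gives
\begin{equation}\label{eq:bounded}
R_i(\cG\otimes L^{n+1})\ =\ H^{n-i}(\cG\otimes K_Y^{-1}),
\end{equation}
which has bounded dimension. In the same way $R_0(\cK\otimes L^k)=H^k(\Omega^1_Y(\log X))$. Since $H^k(\Omega^1_Y)=0$, the residue sequence identifies this space with $H_k$. Together with \eqref{eq:duality} we get
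\begin{equation}\label{eq:two}
R_0(\cK\otimes L^k)=H_0^*,\qquad R_0(\cK^2\otimes L^{k-1})=E^* .
\end{equation}

The next proof is modeled on the description of tangent spaces to catalecticant loci by the square of an ideal \cite{IK}.

\begin{proposition}\label{prop:tangent}
We have $\dim T_EV_\mu\leq\dim G^0+h^0(N)+h^0(\Omega^1_X\otimes N)+O(1)$.
\end{proposition}

\begin{proof}
\emph{Step 1: tangent vectors as functionals.} Take a deformation of $E$ over $\C[\varepsilon]/(\varepsilon^2)$, with arbitrary lifts of $W\to E$ and $M_0\to H_0$. Let $\theta$ be the coefficient of $\varepsilon$ in $\langle w_1\cdots w_km,m'\rangle$. It is a functional on the sections of $\cL:=\cK\boxtimes\cK\boxtimes L^{\boxtimes k}$ over $Y^{k+2}$, whose factors we label $0,0',1,\dots,k$. It is symmetric in $0,0'$ and in $1,\dots,k$.

Let $\Theta$ be the space of all such $\theta$. Let $\Theta_0$ be the subspace obtained by keeping $E$ constant. It is the image of $\hom(W,E)\oplus\hom(M_0,H_0)$. Suppose that $\theta=0$. Since $M_0$ generates $H$, the deformed $W$-module is the quotient of a constant module by the radical of a constant form. So an infinitesimal isometry makes the action of $W$ constant, and then $E=E^+$ is constant too. Therefore
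\[
\dim T_EV_\mu\ \leq\ \dim G^0+\dim\Theta/\Theta_0 .
\]

Split the labels into two sets, one containing $0$ and the other $0'$. Let $z'$ and $z''$ be sections over the two partial products whose restrictions to the diagonals are killed by $\mb$. Both map into $\varepsilon H$, so
\begin{equation}\label{eq:square}
\theta(z'\boxtimes z'')\ =\ 0 .
\end{equation}

\emph{Step 2: the support of $\theta$.} An \emph{edge} is a pair of labels other than $\{0,0'\}$. Let $\cI_\ell$ be the ideal of the diagonal attached to the edge $\ell$, and let $\cI$ be the ideal of the small diagonal. Let $\cY$ be the scheme defined by the products $\cI_\ell\cI_{\ell'}$ for disjoint edges $\ell,\ell'$. Two disjoint edges are separated by some splitting. By \eqref{eq:square} and Serre vanishing, $\theta$ is thus a functional on $H^0(\cY,\cL)$.

For a label $v$, let $Y_v\simeq Y\times Y$ be the locus where all coordinates other than the $v$-th agree. At a point outside all the $Y_v$ there are two disjoint pairs of unequal coordinates. If one of the pairs is $\{0,0'\}$, one of the other two pairings of the same four labels also has this property. So the point is not in $\cY$. At a point of $Y_v$ off the small diagonal, $\cI_\ell$ is the unit ideal for $v\in\ell$, and it follows that $\cY=Y_v$ there as schemes.

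By the Artin--Rees lemma, for a fixed large $q$ there are ideals $\cB_v\subset\cO_\cY$, supported on $Y_v$, that map isomorphically onto $\cI^q\cO_{Y_v}$. We may choose them symmetrically, and with $\cB_v\subset\cI_\ell\cO_\cY$ whenever $v\in\ell$. They restrict to zero on $Y_{v'}$ for $v'\neq v$, and their sum contains a power of $\cI\cO_\cY$.

\emph{Step 3: vanishing on multiples of $J$.} Let $i\neq j$ lie in $\{1,\dots,k\}$. Let $\cB'\subset\cB\subset\cI_{\{0,i\}}\cO_\cY$ be fixed ideals with $\cI_{\{0',j\}}\cB\subset\cB'$, and suppose that $\theta$ kills $H^0(\cB'\otimes\cL)$. We claim that $\theta$ kills the image of
\[
H^0\bigl(\cB/\cB'\otimes\cL\otimes\mathrm{pr}_j^*(\Sigma\otimes L^{-1})\bigr)\to H^0(\cB/\cB'\otimes\cL).
\]
The sheaf $\cB/\cB'$ lives on the diagonal of $\{0',j\}$. There the source is spanned by products of fixed generators of $\cB$ with decomposable sections. By (M), the image of such a product lifts to a sum of sections $z'\boxtimes z''$ of the following kind. The section $z''$ lives on the factors $0',j$ and restricts to an element of $J$, and $z'$ vanishes on the diagonal of $\{0,i\}$. Now \eqref{eq:square} proves the claim. It also holds with $0$ and $0'$ exchanged.

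\emph{Step 4: removing the $Y_v$.} On $Y_v$ we have $\cL=\cF\boxtimes\cF'$, where $(\cF,\cF')$ is $(L,\cK^2\otimes L^{k-1})$ or $(\cK,\cK\otimes L^k)$. Form the groups $R_i$ using the second factor. By Step 3 with $\cB=\cB_v$ and $\cB'=0$, $\theta$ defines a functional on $R_0(\cI^q\cL|_{Y_v})$. Since $k\geq2$, the bundle $\cF'\otimes L^{-2}$ is still very positive, so the sequence
\[
R_1(\cL|_{Y_v}/\cI^q\cL|_{Y_v})\to R_0(\cI^q\cL|_{Y_v})\to\Gamma(\cF)\otimes R_0(\cF')
\]
is exact. Its first term is bounded by \eqref{eq:bounded}, because $\cF\otimes\cF'=K_Y^2\otimes L^{n+1}$.

On a subspace of $\Theta$ of bounded codimension, these functionals therefore extend to the last term. By \eqref{eq:two} the extensions lie in $\hom(W,E)$ or $\hom(M_0,H_0)$, and by symmetry one extension of each type suffices. Subtracting the corresponding element of $\Theta_0$, we may assume that $\theta$ kills all the $H^0(\cB_v\otimes\cL)$. It then kills the sections of $\cI^{q'}\cL$ for a fixed $q'$.

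\emph{Step 5: descent to the diagonal.} Suppose that $\theta$ kills the sections of $\cI^{p+1}\cL$, with $p\geq1$. The ideal $\cI^p$ is the sum of the $\cI^{p-1}\cI_\ell$, where $\ell$ has the form $\{0,i\}$ or $\{0',i\}$. By Step 3, $\theta$ induces a functional on $R_0(\cI^p\cO_\cY/\cI^{p+1}\cO_\cY\otimes\cL)$, which is bounded by \eqref{eq:bounded}. After boundedly many further linear conditions, $\theta$ is thus a functional on $\Gamma(\cK^2\otimes L^k)$.

In this space $J$ has codimension one, and is the image of $\Gamma(\cK^2\otimes L^{k-1}\otimes\Sigma)$. By \eqref{eq:square}, $\theta$ kills the product of $J\subset M_1$ and $J\subset M_{k-1}$. So, by (M), $\theta|_J$ is given by a functional on $R_0(\cK^2\otimes L^{k-1}\otimes\Sigma)$. By \eqref{eq:duality} and (K1), this space has dimension
\[
h^1(T_X\otimes\Sigma^*)\ \leq\ h^0(N)+h^0(\Omega^1_X\otimes N)+O(1).\qedhere
\]
\end{proof}

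\begin{proof}[Proof of Theorem~\ref{th:codim}]
For $c=1$ we have $\dim\cD=O(1)$. Theorem~\ref{th:criterion} and Proposition~\ref{prop:nu}, applied to the family $\eta=0$, give $\dim\mathfrak G\geq\dim G^0+h^0(N)-O(1)$. Combine this with Proposition~\ref{prop:tangent} and Theorem~\ref{th:general}.
\end{proof}

\begin{remark}
A smooth projective toric variety of dimension $n\geq3$ satisfies the hypothesis. If $L$ has polytope $t\Delta$, the codimension is $n\vol(\Delta)t^n+O(t^{n-1})$. This is asymptotically $n$ times the number of moduli of $X$.
\end{remark}

\section{Complete intersections in projective space}\label{sec:ci}

In the exceptional cases of Theorem~\ref{th:ci}, either the primitive cohomology has level at most one \cite{Ra}, or $X$ is a K3 surface or a cubic fourfold. Then $V$ itself is geometric: it is zero, or it comes from abelian varieties, or from the family of $X$. So all its subspaces are geometric. From now on we exclude these cases.

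Put $\rho:=\sum_a(d_a-1)\geq3$ and $\kappa:=\rho-k-1$, so that $K=\cO(\kappa)$. Let $A:=\C[x_0,\dots,x_n]$ and $S:=A[y_1,\dots,y_c]$, with $\deg x_i=(0,1)$ and $\deg y_a=(1,-d_a)$. A tuple $s=(G_0,\dots,G_n)$ of elements of $S_{1,-1}$ defines forms $F_a\in A_{d_a}$ by
\[
\sum_ix_iG_i\ =\ \sum_ad_ay_aF_a .
\]
It also defines a map $\sigma:T\to N$ on the zero locus $X$ of the $F_a$. We assume that $X$ is a smooth complete intersection and that $\sigma$ is onto. Put $J:=(F_a,G_i)$ and $R:=S/J$. The construction of Section~\ref{sec:criterion} gives maps $\mb:R_{p,j}\to H^p(\wedge^p\cT(j))$, and in particular a functional $\tau$ on $R_{k,2\kappa}$. We call $s$ a \emph{gradient} if $G_i=\sum_ay_a\,\partial F_a/\partial x_i$. In that case $\cT=T_X$ and $R$ is the Jacobian ring of \cite{Te,Ko}.

We need the following form of duality, which we prove in order to have the exact range.

\begin{lemma}\label{le:perfect}
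Let $s$ be a gradient. The pairing $R_{p,j}\times R_{k-p,2\kappa-j}\to\C$ defined by $\tau$ is perfect if $0<p<k$, or if $p=0$ and $j<\rho$. Moreover $\mb$ identifies $R_{p,\kappa}$ with the primitive part of $H^{k-p,p}(X)$.
\end{lemma}

\begin{proof}
Let $\hat T$ be the kernel of $\cO_X(1)^{n+1}\to N$, and let $\hat\Omega^q:=\wedge^q\hat T^*$. Sections of $\hat\Omega^q(l)$ are $q$-forms of degree $l$ on the punctured cone over $X$, and $\wedge^p\hat T(j)=\hat\Omega^{k+1-p}(j-\kappa)$. Contraction $\iota$ with the Euler field gives exact sequences
\[
0\to\Omega^q_X(l)\to\hat\Omega^q(l)\to\Omega^{q-1}_X(l)\to0 .
\]
For $l\neq0$ they are split, as sequences of sheaves of vector spaces, by $d/l$.

The analogue of \eqref{eq:resolution} for $\hat T$ consists of sums of line bundles without intermediate cohomology. For $0<p<k$ it gives $R_{p,j}=H^p(\wedge^p\hat T(j))$ and $H^p(\wedge^{p-1}\hat T(j))=0$. If $j\neq\kappa$, the splittings give $H^p(\wedge^{p-1}T_X(j))=0$, and then $R_{p,j}=H^p(\wedge^pT_X(j))$. Serre duality applies. If $j=\kappa$, the connecting maps are Lefschetz operators, so $H^p(\hat\Omega^{k+1-p})$ is the primitive cohomology.

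Now put $l:=j-\kappa$. The same resolutions show that $R_{k,2\kappa-j}^*$ is the quotient of $H^0(\hat\Omega^k(l))$ by the restrictions of polynomial forms, and that every section of $\hat\Omega^{k-1}(l)$ is polynomial. The pairing maps $R_{0,j}=H^0(\Omega^k_X(l))=\ker\iota$ to this quotient. If $l=0$ there are no non-zero polynomial forms, and the map is bijective. If $l\neq0$ it is onto, since $\omega-d\iota\omega/l\in\ker\iota$. If also $j<\rho$, then $l\leq k$, so every polynomial $k$-form of degree $l$ is closed. If its restriction $\omega$ lies in $\ker\iota$, then $l\omega=\iota d\omega=0$.
\end{proof}

By semicontinuity, as in Lemma~\ref{le:family}, any finite number of these pairings remain perfect, of constant rank, on an open set of tuples containing the gradients. We may also assume there that $H^0(\cT)=0$, since $H^0(T_X)=0$. We work on this open set, with
\[
H_p:=R_{p,\kappa},\qquad E_s:=R_{1,0},\qquad\mu=h^0(N)-n(n+2).
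\]
Unless stated otherwise, the marking is given by $W:=S_{1,0}$ and $M_p:=S_{p,\kappa}$.

For a monomial $y^\alpha x^\beta\in S_{p,2\kappa+j}$, put $i:=j+2(p-k)$. Then
\begin{equation}\label{eq:xdegree}
|\beta|\ =\ 2\rho-2+i+\sum_a\alpha_a(d_a-2).
\end{equation}

\begin{lemma}\label{le:divisible}
Suppose that $k-2\leq p\leq k$ and $i\geq\max(-\rho-1,3-2\rho)$. Then every monomial of $S_{p,2\kappa+j}$ is divisible by a monomial of $M$ and, if $p\geq1$, by a monomial of $S_{1,-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:xdegree}, $|\beta|\geq d_a-1$ whenever $\alpha_a>0$. This proves the second assertion. We also have $\kappa\leq|\beta|$ and $\kappa+\sum\alpha_ad_a\geq\rho+k-5\geq0$. Starting from $\kappa$, add the degrees $d_a$ of the $y$-factors one at a time until the total is non-negative. The total is then at most $|\beta|$, which gives a divisor in $M$.
\end{proof}

In particular $S_{k-1,2\kappa}$ is spanned by products of elements of $M$, so $E_s$ acts faithfully. By Remark~\ref{rem:closed}, it suffices to prove Theorem~\ref{th:ci} for generic $X$. We begin with the main range of multidegrees.

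\begin{proposition}\label{prop:main}
Inequality \eqref{eq:criterion} holds unless the multidegree has the form $(d)$, $(d,2)$ or $(2,2,2)$.
\end{proposition}

\begin{proof}
The hypothesis gives $\rho\geq4$ and $\rho\geq d_1+1$. Apply Lemma~\ref{le:divisible} and \eqref{eq:xdegree} to monomials, and to the cofactors of the $F_a$ and $G_i$. We find that $S_{p,2\kappa}\subset M\cdot M$ for $k-2\le p\leq k$, and that
\begin{equation}\label{eq:generation}
\begin{gathered}
J_{p,2\kappa}\subset M\cdot(J\cap M)\quad(p=k-1,k),\\
J_{k,2\kappa-2}=S_{1,-1}J_{k-1,2\kappa-1},\qquad J_{k-1,2\kappa+d_a}=A_{d_a}J_{k-1,2\kappa}.
\end{gathered}
\end{equation}
Below we regard the factors of a monomial as distinct. If $i\geq-2$, then \eqref{eq:xdegree} gives
\begin{equation}\label{eq:room}
|\beta|\geq d_a+d_b\quad\text{for any two of the factors }y_a,y_b .
\end{equation}

\emph{The centralizer.} Let $z$ be a monomial of $S_{p,2\kappa}$ with $p=k-1$ or $k$. We claim that any two factorizations $z=mm'$ in $M$ are connected by moves of monomials of $W$ from one side to the other. If $y_a$ is in $m$ and $y_b$ is in $m'$, then one of the two can be moved, by \eqref{eq:room}. So we can make the $y$-factors of one left side a subset of those of the other. Counting $x$-degrees, we can then make them equal.

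Moreover some move is always possible. If one side has no $y$-factor, this holds because then $\kappa\geq0$. A move followed by a suitable reverse move exchanges any $x$-factor of $m$ with any $x$-factor of $m'$. This proves the claim.

By the claim and \eqref{eq:generation}, for $\xi\in E^+$ the form $\langle\xi m,m'\rangle$ is a functional on $R_{k-1,2\kappa}$. Hence $\dim E^+=\mu$. Likewise a $W$-linear $\gamma$ is given by a functional on $R_{k,2\kappa}\simeq\C$.

\emph{The space $\cD$.} For $(\delta,\gamma)\in\cD$ let $\Phi(w,\cdot)$ be the functional attached to $\delta(w)$. Define $\Psi_{ij}:=\Psi_{x_i,x_j}$ by \eqref{eq:symbol}, so that \eqref{eq:exchange} holds. For a monomial $z\in S_{k,2\kappa-2}$, the value $\Psi_{ij}(v,z/v)$ is then the same for any two disjoint divisors $v\in S_{1,-1}$. By \eqref{eq:room}, any two $y$-factors occur in disjoint divisors, and two divisors that differ in one $x$-factor are both disjoint from a third. So the value does not depend on $v$.

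By \eqref{eq:generation} and Lemma~\ref{le:perfect}, $\Psi_{ij}$ is therefore given by an element $\psi_{ij}\in R_{k,2\kappa-2}^*=H^0(\cO_X(2))$. Formula \eqref{eq:symbol} implies that
\[
x_i\psi_{jl}+x_j\psi_{li}+x_l\psi_{ij}=0\quad\text{in }R_{k,2\kappa-3}^*=H^0(\cO_X(3)).
\]
By the Koszul complex of the $x_i$, the tuple $(\psi_{ij})$ is a section of $T$, and $h^0(T)=n(n+2)$.

If all the $\psi_{ij}$ vanish, then $\Phi(y_aw,z)$ depends only on $a$ and $wz$. By \eqref{eq:generation} it defines an element of $R_{k-1,2\kappa+d_a}^*=R_{1,-d_a}=H^0(N(-d_a))$. Altogether,
\[
\dim E^++\dim\cD\ \leq\ h^0(N)+h^0(\End N)+1 .
\]

\emph{The forms.} The line $\C\tau$ determines $J_{0,j}$ for $j<\rho$, hence $X$. It also determines $J_{1,-1}$. So if $s'$ gives the same line as $s$, then $G'_i=\sum_jg_{ij}G_j$ on $X$ for a constant matrix $g$. The vector field $\sum x_ig_{ij}\partial_j$ lies in $H^0(\cT)=0$, so $g$ is scalar. Hence $\nu\geq(n+1)h^0(N(-1))$. Finally, the Euler and conormal sequences give
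\[
(n+1)h^0(N(-1))-h^0(N)-h^0(\End N)\ =\ h^0(\Omega^1_X\otimes N)\ \geq\ 1 .\qedhere
\]
\end{proof}

For the remaining multidegrees we use markings by a singly graded ring. In the next lemma $n$, $\kappa$, $k\geq2$ and $d\geq3$ are arbitrary.

\begin{lemma}\label{le:single}
Let an integral element of weight $k$ be marked by $W=A_d$ and $M_p=A_{\kappa+pd}$, and put $e:=2\kappa+kd$. Assume that:
\begin{enumerate}
\item $e>2d$ and $\kappa+([k/2]-1)d\geq0$;
\item $\mb$ vanishes on an ideal $I\subset A$ generated in degrees at most $d$;
\item $\mb(M)$ contains $WH$, and contains $H_p$ for $2p\geq k-1$.
\end{enumerate}
Put $r_j:=\dim(A/I)_{e-j}$. Then $\dim E^+\leq r_d$ and $\dim\cD\leq(n+1)r_1+r_0$.
\end{lemma}

\begin{proof}
For $\xi\in E^+$, the trilinear form $\langle\xi wm,m'\rangle$ factors through both $(wm,m')$ and $(m,wm')$, hence through the product $wmm'$. By (1) and (2), $\langle\xi m,m'\rangle$ is thus a functional on $(A/I)_{e-d}$. This functional determines $\xi$. Indeed, for $h\in H_p$ with $2p\leq k-2$, the space $H_{k-1-p}$ is spanned by elements $wm$, and $\langle\xi h,wm\rangle=\langle\xi wh,m\rangle$ with $wh\in\mb(M)$. In the same way, a $W$-linear $\gamma$ is determined by a functional on $(A/I)_e$.

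For $(\delta,\gamma)\in\cD$ define $\Phi$ on $A_d\otimes A_{e-d}$ as before. Since $e>2d$, equation \eqref{eq:balanced} shows that $\Phi$ kills the square of the ideal generated by the $x\otimes x'-x'\otimes x$. By Pieri's formula, this square contains all the $GL_{n+1}$-summands except those of highest weights $(e)$ and $(e-1,1)$. Now $A_1\,dA_d$ is the space of all $1$-forms of degree $d+1$, as it contains every $x^d\,dx'$. So $w\otimes z\mapsto z\,dw$ maps onto the $1$-forms of degree $e$, which consist of exactly those two summands.

It follows that $\Phi(w,z)=\lambda(z\,dw)$ for a functional $\lambda$. Since $\Phi$ vanishes for $z\in I$, $\lambda$ kills $A_dI_{e-d-1}\,dx_i=I_{e-1}\,dx_i$ for all $i$. Such $\lambda$ form a space of dimension $(n+1)r_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ci}]
By Proposition~\ref{prop:main} and Theorem~\ref{th:criterion}, three cases remain.

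\emph{Multidegree $(d)$.} Let $I$ range over the ideals generated by a regular sequence of $n+1$ forms of degree $d-1$. Take $H_p:=(A/I)_{\kappa+pd}$ and $E:=(A/I)_d$. Here $e=(n+1)(d-2)$ is the socle degree, and by Macaulay's theorem we get a family of integral elements containing those of the smooth hypersurfaces. Condition (1) reads $k(d-2)>4$ and $[k/2]d\geq k+2$, and holds outside the exceptional cases.

We have $r_0=1$, $r_1=n+1$ and $r_d=\dim A_d-(n+1)^2$. The form determines $I$, so $\nu\geq(n+1)(\dim A_{d-1}-n-1)+1$. Thus \eqref{eq:criterion} follows from
\begin{equation}\label{eq:count}
(n+1)\dim A_{d-1}-\dim A_d\ =\ (d-1)\binom{n+d-1}{d}\ \geq\ (n+1)^2 .
\end{equation}
This holds for $n\geq3$ and $d\geq3$, and also for $n=2$ and $d\geq4$.

\emph{Multidegree $(2,2,2)$.} Here $n+1=2l$ with $l\geq4$, and $\kappa=6-2l$. We use an infinitesimal form of O'Grady's comparison with a double plane \cite{OG}. For a generic gradient write $G=B(y)x$, with $B(y)$ a symmetric matrix of linear forms. Then $\Delta:=\det B$ defines a smooth plane curve, and $B(y)$ has corank at most one for $y\neq0$.

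Sending $x_ix_j$ to the $(i,j)$ cofactor of $B$ defines a homomorphism from the part of $S$ that is even in $x$ to $\C[y]/(\Delta)$. It kills the $x_jG_i$ and sends $2F_a$ to $\partial\Delta/\partial y_a$. So it induces a map from the even part of $R$ to the Jacobian ring $R'$ of $\Delta$. The ideal of cofactors has codimension three, so by \cite{Jo} it is minimally generated by the $\binom{n+2}{2}$ cofactors. They therefore span $\C[y]_n$. Hence the maps
\[
R_{l-3+p,\kappa}\to R'_{l-3+2lp},\qquad R_{1,0}\to R'_{2l},\qquad R_{k,2\kappa}\to R'_{6l-6}
\]
are onto. The last one is an isomorphism of lines, so all are injective by Lemma~\ref{le:perfect}. The argument of the previous case now applies, with $(n,k,d,\kappa)$ replaced by $(2,2,2l,l-3)$. Condition (1) holds since $l\geq4$, and so does \eqref{eq:count}.

\emph{Multidegree $(d,2)$ with $d\geq3$.} Put $Q:=\sum x_i^2$, and use the tuples $G_i=y_1g_i+y_2x_i$ with $g_i\in A_{d-1}$. Then $2F_2=Q$ and $d\cdot F_1=\sum x_ig_i$. Up to a change of coordinates, these tuples include the generic gradient. Mark $E_s$ by the maps $A_d\to R_{1,0}$ and $A_{\kappa+pd}\to R_{p,\kappa}$ given by multiplication by $y_1$ and $y_1^p$.

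Condition (1) reads $k(d-2)>2$ and $[k/2]d\geq k+1$, and holds outside the exceptional cases. Condition (2) holds for the ideal $I$ generated by $Q$ and the minors $x_ig_j-x_jg_i$. Modulo the $G_i$, every monomial with an $x$-factor is congruent to a polynomial free of $y_2$. Monomials without an $x$-factor occur in $S_{p,\kappa}$ only if $2p\leq-\kappa\leq k-2$. This gives (3).

To bound the $r_j$, let $\Lambda$ be the ideal $(x_0,\dots,x_n)\subset A$ modulo the minors. The rule $x_i\mapsto-g_i$ defines an $A$-linear endomorphism $\vartheta$ of $\Lambda$, of degree $d-2$. Consider the map $(x_0,\dots,x_n)S\to\Lambda$ given by $y_1^ay_2^bh\mapsto\vartheta^b(h)$. It kills all multiples of the $G_i$. Since $d\cdot F_1=-\vartheta(Q)$, it sends $J$ into $Q\Lambda+\sum_b\C\,\vartheta^b(Q)$. The $\vartheta^b(Q)$ have distinct degrees. So for $p\geq1$ the kernel of $y_1^p:A/I\to R$ has dimension at most one in each degree. By Lemma~\ref{le:perfect},
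\[
r_0\leq2,\qquad r_1\leq n+2,\qquad r_d\leq\mu+1 .
\]

Next suppose that $g'$ and $g$ give proportional forms. Using the functional $\tau$ of $g$, put $\lambda_i(z):=\tau(y_1g'_iz)$ for $z\in S_{k-1,2\kappa+1}$. The space $R_{k-1,2\kappa}$ is spanned by $y_1^{k-1}A_{e-d}$, and the minors of $g'$ annihilate the common form. Hence $\lambda_i(x_jz)=\lambda_j(x_iz)$, so $\lambda_i(z)=\lambda(x_iz)$ for a functional $\lambda$. It kills $A_1J_{k-1,2\kappa+1}$, which equals $J_{k-1,2\kappa+2}$ by \eqref{eq:xdegree}. By Lemma~\ref{le:perfect}, $\lambda$ is an element of $R_{1,-2}$, and $y_1g'_i=x_i\lambda$ in $R_{1,-1}$. This means that $g'_i\equiv hx_i+\zeta g_i$ modulo $Q$, with $h\in A_{d-2}$ and $\zeta\in\C$ independent of $i$.

Put $q_j:=\dim(A/Q)_j$. We have shown that $\nu\geq(n+1)q_{d-1}-q_{d-2}$. Since $\mu=q_d-1-\binom{n+1}{2}$, Lemma~\ref{le:single} reduces \eqref{eq:criterion} to
\[
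\bigl((n+1)q_{d-1}-q_{d-2}-q_d\bigr)+\binom{n+1}{2}\ \geq\ (n+1)(n+2)+2 .
\]
The first term is $h^0(\Omega^1(d))$ on the quadric. It is non-decreasing in $d$, and equals $2\binom{n+2}{3}-(n+1)$ for $d=3$. The inequality follows, because $n=k+2\geq4$.
\end{proof}

\end{document}
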